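\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\FF}{\mathbb F}
\newcommand{\HH}{\mathbb H}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\MM}{\mathbb M}
\newcommand{\cA}{\mathcal A}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cV}{\mathcal V}
\newcommand{\gz}{\mathfrak z}
\newcommand{\mg}{\mathfrak g}
\newcommand{\ee}{\mathbf e}
\newcommand{\kk}{\Bbbk}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\im}{im}

\begin{document}

\title{Monstrous faces of the Borcherds modular form $\Phi_{12}$}
\author{Claude}
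\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $N$ be a Niemeier lattice with Coxeter number $h$ and Weyl vector $\rho$.
We prove that at the points $\rho/h$ and $\rho/(h+1)$ of the cusp $N$ the
Borcherds form $\Phi_{12}$ is, up to an explicit factor, a difference of two
values of a Hauptmodul. The first point gives the Hauptmoduln of umbral
moonshine, the second gives Fricke invariant Hauptmoduln of level $h+1$.
If $p=h+1$ is prime, the latter is the McKay--Thompson series of the class $pA$
of the Monster, and it is the graded dimension of a natural subquotient of the
lattice vertex algebra of $N$ in characteristic $p$. For $24A_1$, $8A_3$,
$6D_4$, $4D_6$ and $2D_{12}$ we prove that this subquotient is the modular
moonshine algebra of Borcherds and Ryba. In particular, the first four of these
subquotients carry actions of the sporadic groups $Fi_{24}'$, $HN$, $He$ and
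$M_{12}$.
\end{abstract}

\section{The Borcherds form $\Phi_{12}$, Niemeier lattices and the Monster}

In 2012, V.~Gritsenko \cite{Gr} found the denominator functions of $23$ affine
Lie algebras among the Fourier--Jacobi coefficients of $\Phi_{12}$, the
denominator function of the fake monster Lie algebra. There is one for each
Niemeier lattice. A year later Cheng, Duncan and Harvey attached to the same
lattices the $23$ cases of umbral moonshine. Going through Niemeier's list, they
observed that the eta product of a Coxeter element is always a Hauptmodul
\cite[Proposition 2.1]{CDH}. These Hauptmoduln determine the umbral mock modular
forms \cite{CD}.

An older kind of moonshine lives in characteristic $p$. For an element $g$ of
class $pA$ of the Monster $\MM$, Ryba \cite{Ry} predicted a vertex algebra
${}^gV$ over $\FF_p$ on which $C_\MM(g)/\langle g\rangle$ acts. For odd $p$,
Borcherds and Ryba \cite{BR} defined it as the Tate cohomology
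$\hat H^0(g,V^\natural[1/2])$ of a $\ZZ[1/2]$-form of the moonshine module.
This definition starts from the Monster.

In this paper we show that the Niemeier cusps of $\Phi_{12}$ contain the umbral
Hauptmoduln and also a second family, which belongs to the Monster. We then
realize the second family, at prime level, by vertex algebras built from a
Niemeier lattice alone. In five cases these turn out to be the algebras ${}^gV$.
\smallskip

Let $N$ be an even unimodular positive definite lattice of rank $24$ with
non-empty root system $R$. We denote by $Q$ the root lattice, by $W$ the Weyl
group, by $\rho$ the Weyl vector, by $\sigma\in W$ a Coxeter element and by $h$
the common Coxeter number of the components of $R$. The following facts do not
depend on the classification (see \cite{B1} and \cite[Chapter 18]{CS}): $R$ has
rank $24$, and
$$
|R|=24h,\qquad \sum_{\alpha>0}(\alpha,\gz)^2=h(\gz,\gz),\qquad
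\rho\in N,\qquad (\rho,\rho)=2h(h+1).
$$
The second identity implies $hN\subset Q$.

Put $\ee(z)=e^{2\pi iz}$, $q=\ee(\tau)$, $s=\ee(\omega)$ and
$r^\lambda=\ee((\lambda,\gz))$. At the cusp $N$ we write
$$
\Phi_{12}(\tau,\gz,\omega)=\sum_{k,m\ge0,\ \lambda\in N}c(k,\lambda,m)\,q^kr^\lambda s^m
=\sum_{m}\varphi_m(\tau,\gz)s^m .
$$
The index $v=(k,\lambda,m)$ is a vector of $II_{1,25}$, with
$(v,v')=km'+k'm-(\lambda,\lambda')$. The function $\varphi_m$ is a Jacobi form of
weight $12$ and index $m$ for $N$. By Borcherds \cite{B3}, the divisor of
$\Phi_{12}$ is the union of the mirrors of the $(-2)$-vectors of $II_{2,26}$,
the coefficient $c(v)$ vanishes unless $(\lambda,\lambda)=2km$, and
\begin{equation}\label{anti}
c(k,w\lambda,m)=\det(w)\,c(k,\lambda,m)\quad(w\in W),\qquad
c(m,\lambda,k)=-c(k,\lambda,m).
\end{equation}
Gritsenko's theorem \cite[Theorem 1.2 and \S3.2]{Gr} says that $\varphi_m=0$ for
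$m<h$ and that, for a suitable choice of the sign of $\Phi_{12}$,
\begin{equation}\label{face}
\begin{gathered}
\varphi_h=q^{h+1}\prod_{\alpha>0}(r^{\alpha/2}-r^{-\alpha/2})
\prod_{k\ge1}\Bigl((1-q^k)^{24}\prod_{\alpha\in R}(1-q^kr^\alpha)\Bigr),\\
\varphi_{h+1}=-\varphi_h\,\vartheta_N/\Delta,\qquad\text{where}\quad
\vartheta_N(\tau,\gz)=\sum_{\lambda\in N}q^{(\lambda,\lambda)/2}r^\lambda .
\end{gathered}
\end{equation}
We also use it at the other cusps. Let $u$ be a primitive isotropic vector in the
closed positive cone of $II_{1,25}$, and let $24h(u)$ be the number of roots of
$u^\perp/u$. Then
\begin{equation}\label{order}
c(v)\ne0\quad\Longrightarrow\quad (v,u)\ge h(u).
\end{equation}

We attach two functions to $N$:
$$
\eta_\sigma(\tau)=q\prod_{k\ge1}\det(1-q^k\sigma),\qquad
J_N(\tau)=\frac{\vartheta_N\bigl(\tau,\rho/(h+1)\bigr)}{\Delta(\tau)} .
$$

\begin{theorem}\label{thm-split}
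For every Niemeier lattice $N$ with roots,
\begin{align*}
\Phi_{12}\Bigl(\tau,\frac{\rho}{h},\omega\Bigr)
&=h^{12}[N:Q]\;\Delta(h\tau)\Delta(h\omega)\,
\bigl(\eta_\sigma(\tau)-\eta_\sigma(\omega)\bigr),\\
\Phi_{12}\Bigl(\tau,\frac{\rho}{h+1},\omega\Bigr)
&=(h+1)^{12}\,\Delta((h+1)\tau)\Delta((h+1)\omega)\,
\bigl(J_N(\omega)-J_N(\tau)\bigr).
\end{align*}
\end{theorem}

With $h=0$ the second formula becomes the known identity
$\Phi_{12}(\tau,0,\omega)=\Delta(\tau)\Delta(\omega)(j(\omega)-j(\tau))$ at the
Leech cusp.

\begin{corollary}\label{cor-genus}
The function $1/\eta_\sigma$ is a Hauptmodul for a group containing
$\Gamma_0(h)$. The function $J_N=q^{-1}+O(q)$ is a Hauptmodul for a group
containing $\Gamma_0(h+1)$ and its Fricke involution. If $p=h+1$ is prime, then
$J_N$ is the McKay--Thompson series $T_{pA}$ of the Monster.
\end{corollary}

The first assertion is the observation of \cite{CDH}, which now has a proof
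without the list of root systems. To our knowledge the other two are new.
\smallskip

Suppose that $p=h+1$ is prime. This holds for $15$ of the $23$ lattices, and $p$
takes the values $3$, $5$, $7$, $11$, $13$, $17$, $19$, $23$, $31$, $47$. Let
$\kk=\overline\FF_p$ and let $V_{N,\kk}$ be the lattice vertex algebra of $N$
over $\kk$. The simply connected Chevalley group $G$ with root system $R$ acts on
it. A regular unipotent element $u\in G(\kk)$ is unique up to conjugacy and has
order $p$, because $p>h$ \cite{Te}. We define the vertex algebra
$$
\cV_N=\hat H^0(u,V_{N,\kk})=\ker(u-1)/\im(u-1)^{p-1},
$$
the quotient of the fixed subalgebra by the ideal of norms.

\begin{theorem}\label{thm-main}
Let $N$ be a Niemeier lattice such that $p=h+1$ is prime.

{\rm(a)} The Jordan blocks of $u$ on $V_{N,\kk}$ have sizes $1$ and $p$, and
$$
\sum_{m\ge0}\dim(\cV_N)_m\,q^{m-1}=T_{pA}(\tau).
$$

{\rm(b)} For the five root systems below there is an isomorphism of graded vertex
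algebras $\cV_N\cong{}^gV\otimes\kk$, where $g\in\MM$ is of class $pA$. In
particular $C_\MM(g)/\langle g\rangle$ acts on $\cV_N$.
$$
\begin{array}{c|ccccc}
R&24A_1&8A_3&6D_4&4D_6&2D_{12}\\ \hline
p&3&5&7&11&23\\
C_\MM(g)/\langle g\rangle&Fi_{24}'&HN&He&M_{12}&S_4\\
\dim(\cV_N)_2&783&134&51&17&4
\end{array}
$$
\end{theorem}

We expect (b) to hold for the other ten lattices, but for them we prove only (a).
The closest earlier result known to us is the theorem of Griess and Lam
\cite{GL}, conjectured in \cite{BR}, that the algebra of the class $3C$ is the
$E_8$ lattice vertex algebra modulo $3$, with its grading rescaled. Their
covering method is the model for the last step of our proof. The points $\rho/h$
and $\rho/(h+1)$ occur in constructions of the Leech lattice
(\cite[Chapter 24]{CS}, \cite{B1}), and the prime $h+1$ occurs in Serre's work on
finite subgroups of Lie groups \cite{Se}.

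We prove Theorem \ref{thm-split} and its corollary in \S2, and the two parts of
Theorem \ref{thm-main} in \S3 and \S4.

\section{Jacobi forms at the points $\rho/h$ and $\rho/(h+1)$}

In this section $n$ is $h$ or $h+1$, and $x=\rho/n$. For $\lambda\in N$ the Weyl
denominator formula gives
$$
\delta(\lambda):=\sum_{w\in W}\det(w)\,\ee((w\lambda,x))
=\prod_{\alpha>0}2i\sin\frac{\pi(\lambda,\alpha)}{n}.
$$
The first two lemmas are forms of Kostant's results on elements of order $h$ and
$h+1$ (see \cite{Ko}).

\begin{lemma}\label{lem-kostant}
If $\lambda\in N$ and $\delta(\lambda)\ne0$, then $\lambda\in W\rho+nN$. In
particular $n$ divides $(\lambda,\lambda)/2$.
\end{lemma}
\begin{proof}
The hypothesis says that no $(\lambda,\alpha)$ is divisible by $n$. If $n=h+1$,
we first replace $\lambda$ by $\lambda-n(\lambda-\rho)$, which is congruent to
$\rho$ modulo $Q$. The group $W\ltimes nQ$ preserves classes modulo $Q$, and it
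moves $\lambda$ to a vector $\rho+\mu$ with $\mu$ dominant and
$(\mu,\tilde\alpha)\le n-h$ for the highest root $\tilde\alpha$ of each
component. For $n=h$ this gives $\mu=0$. For $n=h+1$ each component of $\mu$ is
zero or minuscule, and $\mu\in Q$, so again $\mu=0$. Finally, $n$ divides
$(\rho,\rho)/2=h(h+1)$.
\end{proof}

\begin{lemma}\label{lem-lead}
Put $c_n=\delta(\rho)$. Then $c_h=h^{12}[N:Q]$, $c_{h+1}=(h+1)^{12}$, and
$$
\varphi_h(\tau,\rho/h)=c_h\,\Delta(h\tau)\eta_\sigma(\tau),\qquad
\varphi_h(\tau,\rho/(h+1))=c_{h+1}\,\Delta((h+1)\tau).
$$
For $0<j<n$ at least $24$ roots have height congruent to $j$ modulo $n$.
\end{lemma}
\begin{proof}
The number of roots of height $j>0$ is the number of exponents $\ge j$, and the
exponents are symmetric under $j\mapsto h-j$. Hence the number of roots of height
$j$ or $j-n$ is $24$ if $n=h+1$. If $n=h$, it is $24$ plus the multiplicity of
the exponent $j$. Therefore
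$$
(1-X)^{24}\prod_{\alpha\in R}\bigl(1-X\ee((\alpha,x))\bigr)=
\begin{cases}(1-X^n)^{24}\det(1-X\sigma),&n=h,\\ (1-X^n)^{24},&n=h+1.\end{cases}
$$
With \eqref{face} this gives the formulae for $\varphi_h$. Dividing by
$(1-X)^{24}$ and putting $X=1$ gives $c_n^2$, since $\det(1-\sigma)=[N:Q]^2$. The
number $c_n$ is positive because there are $12h$ positive roots.
\end{proof}

The next proposition is where the other cusps of $\Phi_{12}$ enter.

\begin{proposition}\label{prop-growth}
Each function $f(\tau)=\varphi_m(\tau,x)/\Delta(n\tau)$ is a modular function for
$\Gamma_0(n)$, holomorphic on $\HH$. For every
$\gamma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\SL_2(\ZZ)$,
\begin{equation}\label{growth}
f(\gamma\tau)=O\bigl(|q|^{-\gcd(c,n)/n}\bigr)\qquad(\tau\to i\infty).
\end{equation}
\end{proposition}
\begin{proof}
The modular equation of a Jacobi form gives
\begin{equation}\label{jac}
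(c\tau+d)^{-12}\varphi_m(\gamma\tau,x)=
\ee\bigl(\tfrac12mc(c\tau+d)(x,x)\bigr)\,\varphi_m\bigl(\tau,(c\tau+d)x\bigr).
\end{equation}
Let $n\mid c$. Then $cx\in N$ and $c(x,x)/2\in\ZZ$, so by the elliptic equation
the right side is $\varphi_m(\tau,dx)$. The number $\delta(d\rho)$ is a Galois
conjugate of the integer $c_n$, so it equals $c_n$. By Lemma \ref{lem-kostant},
$dx\equiv wx\bmod N$ for some $w\in W$. Then $\delta(d\rho)=\det(w)c_n$, so
$\det w=1$. By \eqref{anti}, $\varphi_m(\tau,dx)=\varphi_m(\tau,x)$. This proves
the invariance of $f$.

For general $\gamma$ put $t=\gcd(c,n)$, $n'=n/t$ and
$$
u=n'\bigl(\tfrac12c^2(x,x),\,-cx,\,1\bigr).
$$
This vector lies in $II_{1,25}$ and is isotropic. It is primitive, because
$n'cx=(c/t)\rho$, the vector $\rho$ is primitive and $\gcd(c/t,n')=1$. The term
of \eqref{jac} with index $v=(k,\lambda,m)$ is a multiple of $q^{(v,u)/n'}$.

If $\alpha\in R$ has height divisible by $n'$, then $(-c(\alpha,x),\alpha,0)$ is
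a root of $II_{1,25}$ orthogonal to $u$. These roots are distinct modulo $u$, and
by Lemma \ref{lem-lead} there are at least $24(t-1)$ of them. Thus
$h(u)\ge t-1$. By \eqref{order}, the function \eqref{jac} is
$O(|q|^{(t-1)/n'})$. On the other hand $(c\tau+d)^{-12}\Delta(n\gamma\tau)$ has
exact order $t^2/n=t/n'$ in $q$. The quotient is $O(|q|^{-1/n'})$.
\end{proof}

\begin{lemma}\label{lem-rigid}
Let $f$ be a modular function for $\Gamma_0(n)$ which is holomorphic on $\HH$ and
satisfies \eqref{growth}. If $f$ is a series in $q^\ell$ for a prime
$\ell\mid n$, then $f$ is constant.
\end{lemma}
\begin{proof}
The function $f_1(\tau)=f(\tau/\ell)$ is invariant under $\tau\mapsto\tau+1$ and
under $\Gamma_0(n/\ell)\cap\Gamma^0(\ell)$. These generate $\Gamma_0(n/\ell)$.
If $f_1$ is not constant, it has a pole at a cusp $a/c_1$ with $c_1\mid n/\ell$.
Translating by an integer, we may assume $\gcd(a,\ell c_1)=1$. Put $c=\ell c_1$,
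and choose $\gamma_1,\gamma\in\SL_2(\ZZ)$ with first columns $(a,c_1)$ and
$(a,c)$. The width of the cusp is at most $n/c$, so $f_1(\gamma_1\tau)$ has a
pole of order at least $c/n$ in $q$. We have
$\ell\cdot\gamma\tau=\gamma_1(\ell\tau+b')$ for some $b'\in\ZZ$. Hence
$f(\gamma\tau)$ has a pole of order at least $\ell c/n$, which contradicts
\eqref{growth}.
\end{proof}

\noindent
{\bf 2.1. Proof of Theorem \ref{thm-split}.}
We write
$$
F(\tau,\omega)=\frac{\Phi_{12}(\tau,x,\omega)}{c_n\Delta(n\tau)\Delta(n\omega)}
=\sum_{k,m\ge h-n}b(k,m)q^ks^m=\sum_m g_m(\tau)s^m .
$$
By \eqref{anti}, $b(m,k)=-b(k,m)$. Each $g_m$ is a finite linear combination of
the functions in Proposition \ref{prop-growth}.

The coefficient of $q^ks^m$ in $\Phi_{12}(\tau,x,\omega)$ is
$|W|^{-1}\sum_\lambda c(k,\lambda,m)\delta(\lambda)$, where only vectors with
$(\lambda,\lambda)=2km$ occur. By Lemma \ref{lem-kostant} it vanishes unless
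$n\mid km$. The denominator of $F$ is a series in $q^n$ and $s^n$, so
$$
b(k,m)=0\quad\text{unless}\quad n\mid km .
$$
If $n\nmid m$, then $g_m$ is a series in $q^\ell$ for any prime $\ell$ dividing
$n/\gcd(m,n)$. It is constant by Lemma \ref{lem-rigid}. Thus $b(k,m)=0$ if
$k\ne0$ and $n\nmid m$. By antisymmetry, $b(k,m)=0$ if $m\neq0$ and $n\nmid k$.
Now every $g_m$ with $m\ne0$ is a series in $q^n$, and so is constant. We
conclude that $b(k,m)=0$ whenever $km\ne0$. Hence
$$
F(\tau,\omega)=g_0(\tau)-g_0(\omega),
$$
and $g_0$ has constant term $b(0,0)=0$. By \eqref{face} and Lemma \ref{lem-lead},
$g_0=\eta_\sigma$ if $n=h$ and $g_0=-J_N$ if $n=h+1$. \qed
\medskip

\noindent
{\bf 2.2. Proof of Corollary \ref{cor-genus}.}
We read off the genus zero property from the divisor, as in \cite{Ca} and
\cite{PPV}. Let $f=g_0$, and let $\Gamma$ be the group of all
$M\in\PGL_2^+(\QQ)$ with $f\circ M=f$. It is discrete and contains $\Gamma_0(n)$.

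Suppose $f(\tau_0)=f(\omega_0)$. By Theorem \ref{thm-split} the point
$(\tau_0,x,\omega_0)$ lies on a mirror. The restriction of a mirror to $\gz=x$
has an equation
\begin{equation}\label{mirror}
a\bigl(\tfrac12(x,x)-\tau\omega\bigr)+b\tau+c\omega-(\lambda,x)+d=0,
\qquad 2ad+2bc-(\lambda,\lambda)=-2,
\end{equation}
with $a,b,c,d\in\ZZ$ and $\lambda\in N$. This equation has rational coefficients.
It has a solution in $\HH\times\HH$, and it is not trivial since $F\ne0$. So it
has the form $\omega=M\tau$ with $M\in\PGL_2^+(\QQ)$. As $F$ vanishes on this
curve, $M\in\Gamma$. Thus $f$ is injective on $\Gamma\backslash\HH$, that is, $f$
is a Hauptmodul.

For $n=h+1$ take $a=1$, $d=-1$ and $b=c=\lambda=0$. Then \eqref{mirror} reads
$\tau\omega=-1/n$, so $\Gamma$ contains the Fricke involution. If $n=p$ is prime,
the Fricke extension of $\Gamma_0(p)$ is a maximal discrete group. Its normalized
Hauptmodul is $T_{pA}$ (\cite{CN}, \cite{B2}). \qed

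\section{Regular unipotent elements and lattice vertex algebras}

From now on $n=p=h+1$ is prime. We fix an isomorphism $\CC\cong\overline\QQ_p$
and denote by $\cO\subset\CC$ the valuation ring, with residue field $\kk$. A
{\it form} of a graded space is an $\cO$-submodule spanned by a homogeneous
basis.

For an even lattice $X$, the standard form $V_{X,\cO}$ of the lattice vertex
algebra $V_X$ is spanned by the vectors $e^\beta$, $\beta\in X$, multiplied by
products of coefficients of the series
\begin{equation}\label{schur}
\exp\Bigl(\sum_{j\ge1}\alpha(-j)z^j/j\Bigr),\qquad\alpha\in X .
\end{equation}
It is a vertex subalgebra. It is stable under the divided powers of the modes of
$e^\alpha$ for roots $\alpha$, and it is self-dual for the invariant bilinear
form if $X$ is unimodular (see \cite{BR}, \cite{DG}, \cite{Pr}). The binomial
coefficients of an element of $\ZZ_{(p)}$ lie in $\ZZ_{(p)}$. Hence the algebra
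generated by the coefficients of \eqref{schur} depends only on
$X\otimes\ZZ_{(p)}$.

We refer to \cite[II.E]{Ja} for tilting modules, and we write $T(\lambda)$ for
the indecomposable one with highest weight $\lambda$.

\begin{lemma}\label{lem-tilt}
Each homogeneous component of $V_{N,\kk}$ is a tilting module for $G$.
\end{lemma}
\begin{proof}
The space $V_N$ is the sum of the level one modules $V_{\mu+Q}$, $\mu\in N/Q$, of
the affine algebra $\hat\mg(R)$. We claim that $V_{\mu+Q,\cO}$ is generated by
its highest weight vector over the Kostant--Garland form of the enveloping
algebra. The submodule so generated is stable under the affine Weyl group, so it
contains every $e^\beta$ with $\beta\in\mu+Q$. It is also stable under the
coefficients of \eqref{schur} for $\alpha\in Q$ \cite{Ga}. Since $p\nmid[N:Q]$,
the claim follows.

Thus $V_{\mu+Q,\cO}$ is spanned by the specialization of the canonical basis of
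the corresponding module over the quantum affine algebra. Each homogeneous
component of that module is a based module for the quantum group of finite type
$R$. So it has a filtration by spans of parts of the basis, whose quotients are
sums of simple modules with their canonical bases
\cite[27.1.7, 27.1.8]{Lu}. Therefore each component of $V_{N,\kk}$ has a Weyl
filtration. It is self-dual, so it is tilting.
\end{proof}

We call a dominant weight {\it small} if each of its components is zero or
minuscule. Since $p=h+1$, these are the weights of the fundamental alcove. Let
$\chi(\lambda)$ be the value of the formal character of $T(\lambda)$ at
$\exp(2\pi i\rho/p)$. The next lemma is a special case of the theory of
negligible tilting modules (\cite{GM}, \cite{AP}). We include the argument.

\begin{lemma}\label{lem-jordan}
Let $\lambda\in N$ be dominant. If $\lambda$ is not small, then $T(\lambda)$ is
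free over $\langle u\rangle$ and $\chi(\lambda)=0$. If $\lambda$ is small, then
$T(\lambda)$ is the sum of a free module and one trivial module over
$\langle u\rangle$, and $\chi(\lambda)=1$.
\end{lemma}
\begin{proof}
For the first assertion we may assume that $G$ is simple and that $\lambda$ is
any dominant weight which is not small. The adjoint module $T(\tilde\alpha)$ has
dimension $p\cdot\operatorname{rank}G$. The fixed space of $u$ on it has
dimension $\operatorname{rank}G$, because $u$ is regular and $p>h$. So this
module is free. Translation functors preserve freeness, being direct summands of
tensor products. The weight $\tilde\alpha$ lies in the interior of the upper wall
of the fundamental alcove $C_0$. Hence $T(\mu)$ is free for every dominant $\mu$
on this wall.

Let $C\neq C_0$ be a dominant alcove. Choose a weight $\mu$ in the interior of a
wall separating $C$ from a lower dominant alcove. By induction on $C$, the module
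$T(\mu)$ is free. For $\lambda\in C$ the module $T(\lambda)$ is the translate of
$T(\mu)$ off the wall \cite[II.E.11]{Ja}. For dominant $\lambda$ on the boundary
of $C$, it is a summand of a further translate, as one sees from the highest
weight. So $T(\lambda)$ is free. At $\exp(2\pi i\rho/p)$ the Weyl characters of
$p$-singular weights vanish, and the Weyl characters in a translate off a wall
cancel in pairs. Thus $\chi(\lambda)=0$.

Now let $\lambda\in N$ be small. Then $T(\lambda)$ is a simple Weyl module, and
$\chi(\lambda)=\delta(\lambda+\rho)/\delta(\rho)$. This number is $\pm1$ by Lemma
\ref{lem-kostant}, and it is a product of ratios of positive sines. So it is $1$.
It is also a sum of $\dim T(\lambda)$ roots of unity of order dividing $p$,
because $\rho\in N$. Hence $\dim T(\lambda)\equiv1\bmod p$.

The tilting module $T(\lambda)\otimes T(\lambda)^*$ has its weights in $Q$, where
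the only small weight is $0$. It contains $T(0)$ exactly once as a summand. Thus
over $\langle u\rangle$ it is a trivial module plus a free module. It follows
that $u$ has exactly one block of size less than $p$ on $T(\lambda)$. By the
congruence, this size is $1$.
\end{proof}

\noindent
{\bf Proof of Theorem \ref{thm-main}(a).}
By the two lemmas, all blocks of $u$ have size $1$ or $p$. The number of blocks
of size $1$ in degree $m$ is $\dim(\cV_N)_m$, and it equals the trace of
$\exp(2\pi i\rho/p)$ on $(V_N)_m$. The generating function of these traces is
$\vartheta_N(\tau,\rho/p)/\Delta(\tau)$. This is $T_{pA}$ by Corollary
\ref{cor-genus}. \qed
\smallskip

{\bf Example.} For $R=24A_1$, the $24$ factors of $V_Q$ and the $759$ octads of
the Golay code each contribute one vector to $(\cV_N)_2$, and $24+759=783$. For
$R=6D_4$ the $45$ words of weight $4$ of the hexacode give $6+45=51$.

\section{Comparison with the moonshine module}

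In this section $p\in\{3,5,7,11,23\}$ and $a=24/(p+1)$. The five root systems of
Theorem \ref{thm-main}(b) are $2aD_{(p+1)/2}$, where $D_2=2A_1$ and $D_3=A_3$.
The module $V^\natural$ is the $\ZZ/2$-orbifold of the Leech lattice $\Lambda$,
and we shall see that $V_N$ is the $\ZZ/2$-orbifold of a lattice $L$ of type
$aD_{p+1}$. We place $\Lambda$ and $L$ in one space so that they differ only by
cosets which Tate cohomology does not see.
\medskip

\noindent
{\bf 4.1. Two lattices with a common automorphism.}
Let $g\in M_{24}\subset\mathrm O(\Lambda)$ have cycle shape $1^ap^a$. For a
$g$-stable lattice $X$ we denote by $X^g$ the fixed lattice and by $X_g$ its
orthogonal complement in $X$.

\begin{lemma}\label{lem-L}
There is a $g$-stable even unimodular lattice $L\subset\Lambda\otimes\QQ$ with
root system $aD_{p+1}$ and the following properties. The isometry $g$ lies in the
Weyl group of $L$. The lattice $K=L\cap\Lambda$ has index prime to $2p$ in $L$
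and in $\Lambda$. The element $g$ fixes no non-zero element of $L/K$ or of
$\Lambda/K$.
\end{lemma}
\begin{proof}
The module $\Lambda\otimes\ZZ_{(p)}$ has an orthogonal basis of vectors of norm
$8$ permuted by $g$. Hence the dual of $\Lambda_g$ is $(1-g)^{-1}\Lambda_g$. The
same holds for $A=aA_{p-1}$, with $g$ acting as a Coxeter element. Regard both as
modules of rank $a$ over $\ZZ[\zeta]$, where $\zeta=\ee(1/p)$, and write their
bilinear forms as
$\operatorname{Tr}\bigl(p^{-1}|1-\zeta|^2\langle\cdot,\cdot\rangle\bigr)$. They
become self-dual, totally positive Hermitian lattices.

Such lattices form one genus. Indeed, they are isometric at all places prime to
$p$. At the place over $p$ they are classified by the determinant modulo norms
\cite{Jac}, and the product formula determines its class. By the Hasse principle
and weak approximation in the unitary group, we may identify $A\otimes\QQ$ with
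$\Lambda_g\otimes\QQ$ in such a way that $A$ and $\Lambda_g$ have the same
completions at $2$ and $p$. Define $L$ to be $\Lambda$ at $p$, and
$\Lambda^g\oplus A$ at all other primes. Then $L$ is even unimodular, with
$L^g=\Lambda^g$ and $L_g=A$. The quotients $L/K$ and $\Lambda/K$ have order prime
to $2p$ and are killed by $1+g+\dots+g^{p-1}$. It remains to find the root
system.

No root of $L$ is orthogonal to $A$, since $\Lambda^g$ has no roots. Let a
component of the root system of $L$ contain $j$ of the $a$ copies of $A_{p-1}$;
then $j\ge1$. If it has type $A_m$ or $D_m$, these copies use $jp$ coordinates,
and at most one coordinate is unused. So $m\le jp$ or $m\le jp+1$ respectively.
If it has type $E_m$, then $m<j(p+1)$. Indeed, $A_2$ and $A_4$ in any $E_m$, and
$2A_2$ and $A_6$ in $E_8$, are orthogonal to some root. In all cases the rank is
at most $j(p+1)$, with equality only for $D_{p+1}$ and $j=1$. The total rank is
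$24=a(p+1)$, so the root system is $aD_{p+1}$.
\end{proof}

\noindent
{\bf 4.2. The two orbifolds.}
We have $\Lambda/2\Lambda=K/2K=L/2L$. So we may use one sign cocycle for
$V_\Lambda$, $V_K$ and $V_L$, and one lift $\theta$ of $-1$. The three algebras
then act on the same $\theta$-twisted module
$$
T=S\bigl[\alpha(-j):\ \alpha\in K,\ j=\tfrac12,\tfrac32,\dots\bigr]\otimes T_0,
$$
where $T_0$ is the $2^{12}$-dimensional representation of the extraspecial group
$2^{1+24}$. Let $T^+$ be its part of integral weight. It starts in weight $2$ and
is irreducible over $V_K^+=V_K^\theta$. We fix an invariant bilinear form on it.

For $X=\Lambda$ or $L$, the space $\widetilde V_X=V_X^+\oplus T^+$ is a
holomorphic vertex operator algebra, and $\widetilde V_\Lambda=V^\natural$
(\cite{FLM}, \cite{DGM}). The products which involve $T^+$ are obtained from the
action of $V_X^+$ by skew-symmetry and by invariance of the bilinear form. A lift
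of $g$ of order $p$ to the extraspecial group defines automorphisms of order $p$
of both algebras. They agree on $V_K^+\oplus T^+$, and we denote them again by
$g$.

The form $V^\natural[1/2]$ of \cite[Theorem 3.2]{BR} is self-dual and
$\MM$-invariant. It meets $V_\Lambda^+$ in the standard form (see also
\cite[\S6.3]{GL}). Thus
\begin{equation}\label{formM}
V^\natural_\cO=V_{\Lambda,\cO}^+\oplus T^\natural
\end{equation}
for a self-dual form $T^\natural$ of $T^+$.

\begin{lemma}\label{lem-orb}
There is an isomorphism $\widetilde V_L\cong V_N$, where $N$ has root system
$2aD_{(p+1)/2}$, under which
\begin{equation}\label{formN}
V_{N,\cO}=V_{L,\cO}^+\oplus T^N
\end{equation}
for a self-dual form $T^N$ of $T^+$.
\end{lemma}
\begin{proof}
The isomorphism over $\CC$ is known \cite{DGM}; we keep track of the forms. Since
$p+1$ is even, $-1$ is the product of the reflections in $24$ orthogonal roots of
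$L$. The corresponding copies of $\SL_2(\cO)$ commute and act on $V_{L,\cO}$. The
product $\nu$ of their elements
$\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$ is a lift of $-1$.
Every unit of $\cO$ is a square, so $\theta$ is conjugate to $\nu$ under the
torus $\Hom(L,\cO^\times)$. As $p$ is odd, the above matrix is diagonalizable in
$\SL_2(\cO)$. Hence $\theta$ is conjugate, in the automorphism group of
$V_{L,\cO}$, to an involution of the torus.

This identifies $V_{L,\cO}^+$ with $V_{M,\cO}$ for a sublattice $M\subset L$ of
index $2$. A holomorphic extension of $V_M$ is $V_N$ for an even unimodular
overlattice $N$ of $M$, and \eqref{formN} is the decomposition by the two cosets
of $M$. The Lie algebra in weight one is
$(V_L^+)_1=\mathfrak{so}(p+1)^{\oplus 2a}$. This determines the root system of
$N$.
\end{proof}

\noindent
{\bf 4.3. The form of the twisted module.}
The forms $T^\natural$ and $T^N$ have different origins. The next lemma shows
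that they are equal.

\begin{lemma}\label{lem-unique}
Any two forms of $T^+$ which are stable under the modes of $V_{K,\cO}^+$ are
proportional. In particular $T^\natural=T^N$.
\end{lemma}
\begin{proof}
For $\alpha\in K$ put $E(\alpha,z)=\exp\bigl(\sum_j\alpha(-j)z^j/j\bigr)$, where
$j$ runs over $\frac12,\frac32,\dots$. On $T$ we have \cite[Chapter 9]{FLM}
$$
Y(e^\alpha,z)=2^{-(\alpha,\alpha)}z^{-(\alpha,\alpha)/2}\,E(\alpha,z)
\exp\Bigl(-\sum_j\alpha(j)z^{-j}/j\Bigr)e_\alpha ,
$$
where $e_\alpha\in2^{1+24}$ acts on $T_0$. Let $\cA$ be the $\cO$-algebra
generated by the modes of these operators. Let $B$ be the $\cO$-algebra generated
by the coefficients of the $E(\alpha,z)$. Choose a form $T_{0,\cO}$ on which the
$e_\alpha$ act by signed permutation matrices. They span its full endomorphism
ring. Put $\cT=B\otimes T_{0,\cO}$.

Normal ordering a product of the operators $Y(e^{\alpha_i},z_i)$ produces only
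the factors
$$
\Bigl(\frac{1-(z_j/z_i)^{1/2}}{1+(z_j/z_i)^{1/2}}\Bigr)^{(\alpha_i,\alpha_j)},
$$
which are invertible integral series. Hence $\cT=\cA\,T_{0,\cO}$.

Consider the symmetric bilinear form on $T$ for which $\alpha(j)$ is adjoint to
$\alpha(-j)$ and the chosen basis of $T_0$ is orthonormal. The algebra $\cA$ is
closed under adjoints. Moreover $\cT$ is self-dual. To see this, choose dual
bases $\alpha_i$ and $\alpha_i^*$ of $K\otimes\ZZ_{(p)}$. Either basis presents
$B$ as a tensor product of $24$ copies of the ring of Schur $Q$-functions. The
pairing of the two presentations is given in each factor by
$\langle Q_\lambda,Q_\mu\rangle=2^{l(\lambda)}\delta_{\lambda\mu}$
\cite[III.8]{Ma}, so it is perfect over $\cO$.

Let $y\in\cT$ be homogeneous and non-zero modulo the maximal ideal. It pairs to a
unit with some $Dy_0$, where $D\in\cA$ is homogeneous and $y_0\in T_{0,\cO}$.
Then $D^*y$ is a primitive vector of $T_{0,\cO}$, and so $\cA y=\cT$. It follows
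that every graded $\cA$-submodule of $T$ is $I\cT$ for an $\cO$-submodule
$I\subset\CC$.

Now let $T'$ be a form as in the statement. Let $\cS$ be the $\cO$-span of the
vectors $v_my$ with $v\in V_{K,\cO}$ and $y\in T'$. By associativity for twisted
modules, $v'_{m'}v_my$ is a combination of vectors $(v'_iv)_jy$. The coefficients
are sums of products of binomial coefficients of half-integers, so they lie in
$\ZZ[1/2]$. Thus $\cS$ is $\cA$-stable and $\cS=I\cT$. The modes of
$\theta$-odd vectors send $T^+$ to the part of half-integral weight. Hence
$T'=\cS\cap T^+=I(\cT\cap T^+)$, and $I$ is principal because $T'$ is a form.

Finally, two proportional forms which are self-dual for the same bilinear form
are equal.
\end{proof}

\noindent
{\bf 4.4. Proof of Theorem \ref{thm-main}(b).}
Put $U=V_{K,\cO}^+\oplus T^\natural$. By \eqref{formM}, \eqref{formN} and Lemma
\ref{lem-unique} we have orthogonal decompositions
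$$
V^\natural_\cO=U\oplus C_\Lambda,\qquad V_{N,\cO}=U\oplus C_L .
$$
Here $C_X$ is the part of $V_{X,\cO}^+$ supported on the non-zero cosets of $K$
in $X$. All four summands are $g$-stable. The module $C_X$ is a direct sum
indexed by the pairs $\pm\lambda$ of non-zero elements of $X/K$. By Lemma
\ref{lem-L}, and because $p$ is odd, $g$ permutes these pairs freely. So $C_X$ is
free over $\cO[\langle g\rangle]$, and
\begin{equation}\label{tate}
\hat H^0(g,V^\natural_\kk)=\hat H^0(g,U\otimes\kk)=\hat H^0(g,V_{N,\kk}).
\end{equation}

This identification respects the products. Let $y,y'\in U\otimes\kk$ be fixed by
$g$. The component of $y_my'$ in $C_X\otimes\kk$ is fixed by $g$, so it is a
norm. The component in $U\otimes\kk$ is the same for $X=\Lambda$ and $X=L$. This
is clear if $y$ or $y'$ comes from $V_K^+$. If both come from $T^+$, the
component is determined by its pairings with $V_K^+$. These depend only on the
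$V_K^+$-module $T^+$ and its bilinear form.

We next show that $g$ acts on $V_{N,\kk}$ as a regular unipotent element. Since
$g$ lies in the Weyl group of $L$, it is an inner automorphism of the Lie algebra
$(V_L)_1$. It has odd order and commutes with $\theta$. The centralizer of an
involution in an adjoint group has a $2$-group of components. So $g$ is inner on
$\mg=(V_L^+)_1=(V_N)_1$. The automorphisms of $V_N$ trivial on $\mg$ come from
the centre of $G$, so $g$ comes from $G(\CC)$. It preserves $\mg_\cO$, so it
comes from $G(\cO)$. Its reduction has order dividing $p$, and therefore comes
from a unipotent element of $G(\kk)$.

The module $U$ vanishes in weight one, because $K$ has no roots. Hence $\mg_\cO$,
which has rank $24p$, is free over $\cO[\langle g\rangle]$. The fixed spaces of
$g$ in $\mg_\kk$ and in $\mg$ thus have dimension $24$. The first fact shows that
the unipotent element is regular, so the right side of \eqref{tate} is $\cV_N$.

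The second fact shows that $g$ is conjugate on $V_N$ to $\exp(2\pi i\lambda/p)$
for some $\lambda\in N$ with $\delta(\lambda)\ne0$. By Lemma \ref{lem-kostant}
its graded trace on $V_N$ is $J_N=T_{pA}$. The trace of $g$ on $C_X$ is zero, so
$g$ has the same graded trace on $V^\natural$. Thus $\langle g\rangle\subset\MM$
is generated by an element of class $pA$.

Finally, $g$ has only blocks of sizes $1$ and $p$ on $V^\natural_\kk$, by part
(a) and the above decompositions. An indecomposable
$\ZZ_p[\langle g\rangle]$-lattice is trivial, free, or the augmentation ideal,
and the last gives a block of size $p-1$. So $V^\natural[1/2]\otimes\ZZ_p$ is a
sum of trivial and free modules, and $\hat H^0$ commutes with reduction. The left
side of \eqref{tate} is therefore ${}^gV\otimes\kk$. Theorem \ref{thm-main} is
proved. \qed

\begin{thebibliography}{CDH}

\bibitem[AP]{AP} H.H.~Andersen, J.~Paradowski, {\it Fusion categories arising
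from semisimple Lie algebras.} Comm. Math. Phys. {\bf 169} (1995), 563--588.

\bibitem[B1]{B1} R.E.~Borcherds, {\it The Leech lattice.} Proc. Roy. Soc. London
A {\bf 398} (1985), 365--376.

\bibitem[B2]{B2} R.E.~Borcherds, {\it Monstrous moonshine and monstrous Lie
superalgebras.} Invent. Math. {\bf 109} (1992), 405--444.

\bibitem[B3]{B3} R.E.~Borcherds, {\it Automorphic forms on $O_{s+2,2}(\mathbb R)$
and infinite products.} Invent. Math. {\bf 120} (1995), 161--213.

\bibitem[BR]{BR} R.E.~Borcherds, A.J.E.~Ryba, {\it Modular moonshine II.} Duke
Math. J. {\bf 83} (1996), 435--459.

\bibitem[Ca]{Ca} S.~Carnahan, {\it Generalized moonshine II: Borcherds products.}
Duke Math. J. {\bf 161} (2012), 893--950.

\bibitem[CD]{CD} M.C.N.~Cheng, J.F.R.~Duncan, {\it Optimal mock Jacobi theta
functions.} Adv. Math. {\bf 372} (2020), 107284.

\bibitem[CDH]{CDH} M.C.N.~Cheng, J.F.R.~Duncan, J.A.~Harvey, {\it Umbral
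moonshine and the Niemeier lattices.} Res. Math. Sci. {\bf 1} (2014), Art.~3.

\bibitem[CN]{CN} J.H.~Conway, S.P.~Norton, {\it Monstrous moonshine.} Bull.
London Math. Soc. {\bf 11} (1979), 308--339.

\bibitem[CS]{CS} J.H.~Conway, N.J.A.~Sloane, {\it Sphere packings, lattices and
groups.} Springer, 1988.

\bibitem[DG]{DG} C.~Dong, R.L.~Griess, {\it Integral forms in vertex operator
algebras which are invariant under finite groups.} J. Algebra {\bf 365} (2012),
184--198.

\bibitem[DGM]{DGM} L.~Dolan, P.~Goddard, P.~Montague, {\it Conformal field
theories, representations and lattice constructions.} Comm. Math. Phys.
{\bf 179} (1996), 61--120.

\bibitem[FLM]{FLM} I.~Frenkel, J.~Lepowsky, A.~Meurman, {\it Vertex operator
algebras and the Monster.} Academic Press, 1988.

\bibitem[Ga]{Ga} H.~Garland, {\it The arithmetic theory of loop algebras.}
J. Algebra {\bf 53} (1978), 480--551.

\bibitem[GL]{GL} R.L.~Griess, C.H.~Lam, {\it Applications of vertex algebra
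covering procedures to Chevalley groups and modular moonshine.}
{\tt arXiv:1308.2270}.

\bibitem[GM]{GM} G.~Georgiev, O.~Mathieu, {\it Fusion rings for modular
representations of Chevalley groups.} Contemp. Math. {\bf 175} (1994), 89--100.

\bibitem[Gr]{Gr} V.~Gritsenko, {\it $24$ faces of the Borcherds modular form
$\Phi_{12}$.} {\tt arXiv:1203.6503}.

\bibitem[Ja]{Ja} J.C.~Jantzen, {\it Representations of algebraic groups.} Second
edition, Amer. Math. Soc., 2003.

\bibitem[Jac]{Jac} R.~Jacobowitz, {\it Hermitian forms over local fields.} Amer.
J. Math. {\bf 84} (1962), 441--465.

\bibitem[Ko]{Ko} B.~Kostant, {\it On Macdonald's $\eta$-function formula, the
Laplacian and generalized exponents.} Adv. Math. {\bf 20} (1976), 179--212.

\bibitem[Lu]{Lu} G.~Lusztig, {\it Introduction to quantum groups.} Birkh\"auser,
1993.

\bibitem[Ma]{Ma} I.G.~Macdonald, {\it Symmetric functions and Hall polynomials.}
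Second edition, Oxford Univ. Press, 1995.

\bibitem[PPV]{PPV} N.M.~Paquette, D.~Persson, R.~Volpato, {\it Monstrous
BPS-algebras and the superstring origin of moonshine.} {\tt arXiv:1601.05412}.

\bibitem[Pr]{Pr} S.A.~Prevost, {\it Vertex algebras and integral bases for the
enveloping algebras of affine Lie algebras.} Mem. Amer. Math. Soc. {\bf 96}
(1992).

\bibitem[Ry]{Ry} A.J.E.~Ryba, {\it Modular moonshine?} Contemp. Math. {\bf 193}
(1996), 307--336.

\bibitem[Se]{Se} J.-P.~Serre, {\it Exemples de plongements des groupes
$\mathrm{PSL}_2(\FF_p)$ dans des groupes de Lie simples.} Invent. Math.
{\bf 124} (1996), 525--562.

\bibitem[Te]{Te} D.M.~Testerman, {\it $A_1$-type overgroups of elements of order
$p$ in semisimple algebraic groups and the associated finite groups.} J. Algebra
{\bf 177} (1995), 34--76.

\end{thebibliography}

\end{document}
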